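\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\diag}{\operatorname{diag}}

\title{Rigidity and flexibility of inclusions\\ of Araki's positive cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
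\maketitle

\begin{abstract}
A von Neumann algebra with a cyclic separating vector has a family of positive
cones $\cP^\alpha$, $0\le\alpha\le\frac12$. For every pair of exponents we
determine when a cone of one algebra lies in a cone of another algebra with
the same vector. Proper inclusions occur only when both exponents are
endpoints. The common vector cannot be dispensed with: on separable Hilbert
spaces, one cone can be placed properly inside another by a unitary if and
only if both exponents differ from $\frac14$ and both modular operators are
unbounded, whatever the algebras are.
\end{abstract}

\section{Introduction}

To a von Neumann algebra $\cM$ with a cyclic separating vector $\xi$ and
modular operator $\Delta$, Araki \cite{araki} attached the cones
\[
 \cP^\alpha_\cM=\overline{\Delta^\alpha\cM_+\xi},\qquad 0\le\alpha\le\tfrac12
\]
(see also \cite{kosaki,hsk}). They run from $\cP^\sharp=\cP^0$ through the
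natural cone $\cP^\natural=\cP^{1/4}$ to $\cP^\flat=\cP^{1/2}$. Two theorems
describe how much of the algebra such a cone remembers. Connes \cite{connes}
proved that if $\cN$ and $\cM$ have the same natural cone, then
$\cM=\cN e\oplus\cN'e^\perp$ for a central projection $e$ of $\cN$.
Tanimoto \cite{tanimoto} proved that if $\xi$ is also cyclic for $\cN$ and
$\overline{\cN_+\xi}\subset\cP^0_\cM$, then $\xi$ is separating for $\cN$ and
there is a central projection $e$ of $\cN$ such that
$\cN e\oplus\cN'e^\perp\subset\cM$ and $e^\perp\xi$ is tracial for
$\cN e^\perp$.

Here we treat the general inclusion $\cP^\alpha_\cN\subset\cP^\beta_\cM$, with
arbitrary exponents, first with a common vector and then without one. Since
$\cP^\alpha_{\cM'}=\cP^{1/2-\alpha}_\cM$, the exponents can always be taken in
$[0,\frac14]$ by passing to commutants.

In the second section, we prove an inequality for positive maps. The argument
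of \cite{tanimoto} rests on the orthogonality of $p\xi$ and $p^\perp\xi$ for a
projection $p$, which is lost when $\Delta^\alpha$ is applied. Our inequality
replaces it. It contains the constant $\sin2\pi\beta$, whose vanishing at
$\beta=0$ accounts for the special behaviour of $\cP^\sharp$.

In the third section, the two cones have a common vector. We begin without
cyclicity for $\cN$, that is, with isometric embeddings of $\cP^\alpha_\cN$ in
$\cP^\beta_\cM$. For $0\le\alpha\le\beta\le\frac14$ they all come from Jordan
homomorphisms, and we say exactly which ones occur (Theorem \ref{embed}). We
then assume cyclicity and obtain a necessary and sufficient condition for all
pairs of exponents (Theorem \ref{cyclic}). The theorems of Tanimoto and Connes
give the points $(0,0)$ and $(\frac14,\frac14)$ of the square $[0,\frac14]^2$.
At every other point an inclusion forces the cones to be equal, and if
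$\alpha\ne\beta$ it forces the vector to be tracial.

In the fourth section, we show that the range $\alpha\le\beta$ in Theorem
\ref{embed} is optimal. For $\beta<\alpha$ the conclusion fails for every
non-tracial state on $\cN$, and there are examples with no nonzero Jordan
homomorphism from $\cN$ to $\cM$.

In the final section, the vectors may differ. Connes' theorem needs no common
vector, and one might expect the same of Tanimoto's. This is false. On
separable Hilbert spaces, any two cones with exponents different from
$\frac14$ and with unbounded modular operators can be put one properly inside
the other, with the two vectors arbitrarily close. In all remaining cases an
inclusion is an equality (Theorem \ref{flexible}). For instance, the cone
$\cP^\sharp$ of any type $\mathrm{III}$ factor with separable predual fits in
a cone $\cP^\sharp$ of $\bigoplus_n M_2(\mathbb C)$.

It was observed in \cite{tanimoto} that $\cP^\sharp$ detects the translations
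of a half-sided modular inclusion \cite{wiesbrock}. Theorem \ref{cyclic} shows
that no interior cone does so: a unitary which fixes $\xi$ and maps
$\cP^\alpha_\cM$ into itself, $0<\alpha<\frac12$, maps it onto itself. For a
subalgebra, the interior cones detect instead the existence of a conditional
expectation (Corollary \ref{expectation}).

Our use of operator monotone functions and of the dual map follows Petz
\cite{petz1,petz2}, whose sufficiency theorem concerns $2$-positive maps.
Recovery theorems for divergences under merely positive maps have recently
been obtained in \cite{lw,jl}. The role of $\sigma_t+\sigma_{-t}$ in the case
of the natural cone goes back to Haagerup and St{\o}rmer \cite{hs}. Figliolini
and Guido \cite{fg} showed that a standard subspace has a proper standard
extension exactly when its modular operator is unbounded (see also
\cite[Lemma 3.1]{cl}). Theorem \ref{flexible} is an analogue for cones in which
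both members of the inclusion are prescribed. Its proof is a category argument
in the spirit of Eisner's theorem that a typical contraction is unitary
\cite{eisner}.

\section{Positive maps and modular operators}

Throughout, $\cN$ and $\cM$ are von Neumann algebras on Hilbert spaces $\cK$
and $\cH$, with cyclic separating unit vectors $\eta$ and $\xi$ and vector
states $\psi$ and $\omega$. Inner products are linear in the first variable.
For exponents $\alpha,\beta\in[0,\frac12]$ we always put
\[
 a=\tfrac12-2\alpha,\qquad b=\tfrac12-2\beta .
\]
We introduce the remaining notation for $\cN$. It is used for $\cM$ as well,
with subscripts where necessary. Let $\Delta$, $J$ and $\sigma^\psi_t$ be the
modular objects, and put
\[
 L=\log\Delta,\qquad A=\cosh(L/2),\qquad j(x)=\Delta^{1/4}x\eta\quad(x\in\cN).
\]
We recall two standard facts \cite{araki}.
\begin{enumerate}
\item[(F1)] The cone $\cP^\alpha_\cN$ spans a dense subspace. Its dual cone
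$\{v:\ip{v}{p}\ge0\text{ for all }p\in\cP^\alpha_\cN\}$ equals
$\cP^{1/2-\alpha}_\cN=\cP^\alpha_{\cN'}$.
\item[(F2)] Every linear functional $\varphi$ on $\cN$ with
$0\le\varphi\le\psi$ has the form $\varphi(x)=\ip{j(x)}{j(y)}$ for a unique
$y\in\cN$, and $0\le y\le1$.
\end{enumerate}
The second is the commutant Radon--Nikodym theorem, since
$\ip{j(x)}{j(y)}=\ip{x\eta}{JyJ\eta}$ for $y=y^*$.

For a positive self-adjoint operator $B$ we write $B[v]=\norm{B^{1/2}v}^2$.
From $Jj(x)=j(x^*)$ and $JLJ=-L$ we get
\begin{equation}\label{forms}
 e^{-aL}[j(x)]=\norm{\Delta^\alpha x\eta}^2,\qquad
 \cosh(aL)[j(x)]
 =\tfrac12\bigl(\norm{\Delta^\alpha x\eta}^2+\norm{\Delta^\alpha x^*\eta}^2\bigr).
\end{equation}
Let $\cD_\cN$ be the Hilbert space $\Dom(A^{1/2})$ with the norm $A[v]^{1/2}$.
As $\cN\eta$ is a core for $\Delta^{1/2}$, the subspace $j(\cN)$ is dense in
$\cD_\cN$. The forms in (\ref{forms}) are continuous on $\cD_\cN$.

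We call a linear map $\Phi:\cN\to\cM$ \emph{admissible} if it is positive and
unital and $\omega\circ\Phi=\psi$. A \emph{Jordan homomorphism} is a linear
map which preserves adjoints and squares of self-adjoint elements. For
self-adjoint $x_1,x_2$ we have $A[j(x_1+ix_2)]=\psi(x_1^2+x_2^2)$. Hence
Kadison's inequality $\Phi(x)^2\le\Phi(x^2)$, $x=x^*$ \cite{kadison}, gives
for admissible $\Phi$
\begin{equation}\label{kad}
 A_\cM[j(\Phi(x))]\le A_\cN[j(x)],\qquad x\in\cN .
\end{equation}
Since $\omega$ is faithful, equality holds for all $x$ if and only if $\Phi$
is a Jordan homomorphism.

In the rest of this section $\Phi$ is a fixed admissible map. The first lemma
is known (see \cite{petz1} and \cite[Section 2.1]{jl}), and we include a short
proof.

\begin{lemma}\label{dual}
There is a contraction $W:\cK\to\cH$ with $Wj(x)=j(\Phi(x))$. Moreover, $W$
restricts to a contraction $\cD_\cN\to\cD_\cM$, and $W^*$ restricts to a
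contraction $\cD_\cM\to\cD_\cN$.
\end{lemma}

\begin{proof}
For $y\in\cM$ with $0\le y\le1$, the functional
$x\mapsto\ip{j(\Phi(x))}{j(y)}$ lies between $0$ and $\psi$. By (F2) and
linearity there is a positive map $\Psi:\cM\to\cN$ such that
\[
 \ip{j(\Phi(x))}{j(y)}=\ip{j(x)}{j(\Psi(y))},\qquad x\in\cN,\ y\in\cM .
\]
Taking $y=1$ and $x=1$ shows that $\Psi$ is admissible.

The map $\Theta=\Psi\Phi$ is symmetric for the form $\ip{j(\cdot)}{j(\cdot)}$.
So $c_n=\norm{j(\Theta^n(x))}$ satisfies $c_n^2\le c_{n-1}c_{n+1}$. This
sequence is bounded, because $\Theta$ is positive and unital. Therefore
$c_1\le c_0$, and
\[
 \norm{j(\Phi(x))}^2=\ip{j(x)}{j(\Theta(x))}\le c_0^2 .
\]
Thus $W$ exists, and $W^*j(y)=j(\Psi(y))$. The last assertion follows from
(\ref{kad}), applied to $\Phi$ and to $\Psi$, by density.
\end{proof}

\begin{lemma}\label{ineq}
For $0\le\beta\le\frac14$ and $v\in\cD_\cN$ we have
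\[
 \cosh(bL_\cN)[v]-\cosh(bL_\cM)[Wv]\ \ge\
 \sin(2\pi\beta)\bigl(\norm{v}^2-\norm{Wv}^2\bigr).
\]
\end{lemma}

\begin{proof}
The case $b=0$ is trivial, so let $0<b\le\frac12$. The function $\cosh$ maps
the half-strip $\{\operatorname{Re}w>0,\ 0<\operatorname{Im}w<\pi\}$
conformally onto the upper half-plane, and multiplication by $2b$ maps the
half-strip into itself. Hence
\[
 g(\cosh w)=\cosh(2bw)
\]
defines an analytic map $g$ of the upper half-plane into itself. It has real
continuous boundary values on $(-1,\infty)$, and
$g(0)=\cos\pi b=\sin2\pi\beta$. By L\"owner's theory \cite[Chapter V]{bhatia}
there are $\gamma\ge0$ and a positive measure $m$ on $(0,\infty)$ with
\begin{equation}\label{loewner}
 g(u)=\sin(2\pi\beta)+\gamma u+\int\frac{\lambda u}{\lambda+u}\,dm(\lambda),
 \qquad u\ge0 .
\end{equation}

By the spectral theorem, for $\lambda>0$,
\[
 \frac{\lambda A}{\lambda+A}[v]
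 =\min_{v_1\in\cD}\bigl(A[v_1]+\lambda\norm{v-v_1}^2\bigr).
\]
Since $W$ decreases both terms on the right, we obtain
\[
 \frac{\lambda A_\cM}{\lambda+A_\cM}[Wv]\le\frac{\lambda A_\cN}{\lambda+A_\cN}[v].
\]
We also have $A_\cM[Wv]\le A_\cN[v]$. As $\cosh(bL)=g(A)$, the lemma follows
from (\ref{loewner}).
\end{proof}

Next we determine when $W$ is isometric; compare \cite{hs}.

\begin{lemma}\label{isom}
The contraction $W$ is an isometry if and only if $\Phi$ is a Jordan
homomorphism and
\begin{equation}\label{cosine}
 (\sigma^\omega_t+\sigma^\omega_{-t})\circ\Phi
 =\Phi\circ(\sigma^\psi_t+\sigma^\psi_{-t}),\qquad t\in\mathbb R .
\end{equation}
In this case $Wf(L_\cN)=f(L_\cM)W$ for every bounded even Borel function $f$.
\end{lemma}

\begin{proof}
Note that (\ref{cosine}) says $W\cos(tL_\cN)=\cos(tL_\cM)W$.

Suppose $W^*W=1$. By Lemma \ref{dual}, for $v\in\cD_\cN$,
\[
 A_\cN[v]=A_\cN[W^*Wv]\le A_\cM[Wv]\le A_\cN[v].
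\]
So $W$ is isometric on $\cD_\cN$ and $\Phi$ is a Jordan homomorphism. On
$\cD_\cM$ the operator $WW^*$ is an idempotent contraction, hence the
orthogonal projection onto $W\cD_\cN$. Consequently
\[
 \ip{Wv}{w}_{\cD_\cM}=\ip{Wv}{WW^*w}_{\cD_\cM}=\ip{v}{W^*w}_{\cD_\cN},
 \qquad v\in\cD_\cN,\ w\in\cD_\cM .
\]
With $v=A_\cN^{-1}v'$ and $w=A_\cM^{-1}w'$ this reads
$WA_\cN^{-1}=A_\cM^{-1}W$. Thus $W$ intertwines all bounded Borel functions of
$A^{-1}$, that is, all bounded even Borel functions of $L$. In particular
(\ref{cosine}) holds.

Conversely, assume (\ref{cosine}). Then $W$ intertwines
$(1+L^2)^{-1}=\int_0^\infty e^{-t}\cos(tL)\,dt$, and again all bounded even
Borel functions of $L$. If $\Phi$ is also a Jordan homomorphism, then $W$ is
isometric on $\cD_\cN$, and for $v\in\cK$,
\[
 \norm{Wv}^2=A_\cM[A_\cM^{-1/2}Wv]=A_\cM[WA_\cN^{-1/2}v]
 =A_\cN[A_\cN^{-1/2}v]=\norm{v}^2 .\qedhere
\]
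\end{proof}

\begin{lemma}\label{odd}
Suppose that $W$ is an isometry and that, for some real $s\ne0$,
$e^{sL_\cM}[Wv]=e^{sL_\cN}[v]$ for all $v$ with compact spectral support for
$L_\cN$. Then $W\Delta_\cN^{it}=\Delta_\cM^{it}W$ for all $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{isom}, $W$ intertwines the spectral projections of $L_\cN$ and
$L_\cM$ for $[-R,R]$. We restrict to their ranges, where all operators below
are bounded. Put $B=\sinh(sL)$. Since $W$ intertwines $\cosh(sL)$, the
hypothesis gives $W^*B_\cM W=B_\cN$. Since $W$ intertwines $B^2$, we have
$\norm{B_\cM Wv}=\norm{B_\cN v}$. Hence
\[
 \norm{B_\cM Wv-WB_\cN v}^2
 =2\norm{B_\cN v}^2-2\operatorname{Re}\ip{W^*B_\cM Wv}{B_\cN v}=0 .
\]
As $L$ is a continuous function of $B$, the operator $W$ intertwines $e^{itL}$
on these subspaces. Now let $R\to\infty$.
\end{proof}

\section{Inclusions of cones with a common vector}

\begin{definition}
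A \emph{pointed embedding} of $\cP^\alpha_\cN$ in $\cP^\beta_\cM$ is a linear
isometry $U:\cK\to\cH$ such that $U\eta=\xi$ and
$U\cP^\alpha_\cN\subset\cP^\beta_\cM$.
\end{definition}

This covers the setting of \cite{tanimoto}, where $\cN$ acts on $\cH$ and it
is only assumed that $\cN_+\xi\subset\cP^0_\cM$. Indeed, the Tomita operator
of $\cM$ then sends $x\xi$ to $x^*\xi$ for $x\in\cN$. If $x\xi=0$, applying it
to $yx\xi$ gives $x^*y^*\xi=0$ for all $y\in\cN$. So $\xi$ is cyclic and
separating for the restriction of $\cN$ to $\cK=\overline{\cN\xi}$, and the
inclusion $\cK\subset\cH$ is a pointed embedding.

\begin{lemma}\label{map}
The formula $U\Delta_\cN^\alpha x\eta=\Delta_\cM^\beta\Phi(x)\xi$ gives a
bijection between the pointed embeddings $U$ of $\cP^\alpha_\cN$ in
$\cP^\beta_\cM$ and the admissible maps $\Phi$ which satisfy
\begin{equation}\label{normeq}
 \norm{\Delta_\cM^\beta\Phi(x)\xi}=\norm{\Delta_\cN^\alpha x\eta},
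 \qquad x\in\cN .
\end{equation}
\end{lemma}

\begin{proof}
Clearly such a $\Phi$ defines a pointed embedding. Conversely, let $U$ be
given, let $0\le x\le1$, and put $\zeta=U\Delta_\cN^\alpha x\eta$. Both
$\zeta$ and $\xi-\zeta$ lie in $\cP^\beta_\cM$. By (F1), the functional
$y\mapsto\ip{\Delta_\cM^{1/2-\beta}y\xi}{\zeta}$ lies between $0$ and
$\omega$. By (F2) there is a positive element $\Phi(x)\in\cM$ such that
\[
 \ip{\Delta_\cM^{1/2-\beta}y\xi}{\zeta}
 =\ip{\Delta_\cM^{1/2-\beta}y\xi}{\Delta_\cM^\beta\Phi(x)\xi},\qquad y\in\cM .
\]
Hence $\zeta=\Delta_\cM^\beta\Phi(x)\xi$. This equation determines $\Phi(x)$,
so $\Phi$ extends to a positive unital linear map. Taking the inner product
with $\xi=U\eta$ gives $\omega\circ\Phi=\psi$, and (\ref{normeq}) holds
because $U$ is isometric.
\end{proof}

We use the decomposition theorem of Jacobson--Rickart, Kadison and St{\o}rmer
\cite[Theorem 3.3]{stormer}: for a Jordan homomorphism $\Phi:\cN\to\cM$ there
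is a central projection $z$ of $\Phi(\cN)''$ such that $z\Phi(\cdot)$ is
multiplicative and $z^\perp\Phi(\cdot)$ is antimultiplicative. Any such $z$
may be used below.

\begin{theorem}\label{embed}
Let $0\le\alpha\le\beta\le\frac14$. An admissible map $\Phi$ corresponds to a
pointed embedding $U$ of $\cP^\alpha_\cN$ in $\cP^\beta_\cM$ if and only if it
is a Jordan homomorphism and satisfies the following condition.
\begin{enumerate}
\item For $\alpha=\beta=0$: the functional $\omega(z^\perp\Phi(\cdot))$ is a
trace on $\cN$.
\item For $0<\alpha=\beta<\frac14$:
$\sigma^\omega_t\circ\Phi=\Phi\circ\sigma^\psi_t$ for all $t$.
\item For $\alpha=\beta=\frac14$: the identity (\ref{cosine}) holds.
\item For $\alpha<\beta$: $\psi$ is a trace and $\sigma^\omega$ fixes
$\Phi(\cN)$ pointwise.
\end{enumerate}
In cases 2, 3 and 4 we have $U=W$. In cases 2 and 4 we have
$U\Delta_\cN^{it}=\Delta_\cM^{it}U$.
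\end{theorem}

\begin{proof}
By (\ref{forms}) and density, (\ref{normeq}) is equivalent to
\begin{equation}\label{expeq}
 e^{-bL_\cM}[Wv]=e^{-aL_\cN}[v],\qquad v\in\cD_\cN .
\end{equation}
Applying (\ref{normeq}) to both $x$ and $x^*$, we see that it also implies
\begin{equation}\label{cosheq}
 \cosh(bL_\cM)[Wv]=\cosh(aL_\cN)[v],\qquad v\in\cD_\cN .
\end{equation}

First let $\alpha=\beta=0$. Then (\ref{cosheq}) is equality in (\ref{kad}), so
(\ref{normeq}) forces $\Phi$ to be a Jordan homomorphism. For an admissible
Jordan homomorphism,
\[
 \norm{\Phi(x)\xi}^2-\norm{x\eta}^2
 =\omega\bigl(z^\perp\Phi(xx^*)\bigr)-\omega\bigl(z^\perp\Phi(x^*x)\bigr).
\]
This proves case 1.

Now let $\beta>0$ and assume (\ref{normeq}). Combining (\ref{cosheq}) with
Lemma \ref{ineq}, we get
\[
 \sin(2\pi\beta)\bigl(\norm{v}^2-\norm{Wv}^2\bigr)
 +\bigl(\cosh(aL_\cN)[v]-\cosh(bL_\cN)[v]\bigr)\le0 .
\]
Both terms are nonnegative, because $W$ is a contraction and $a\ge b\ge0$. So
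both vanish. Since $\sin2\pi\beta>0$, the operator $W$ is an isometry. By
Lemma \ref{isom}, $\Phi$ is a Jordan homomorphism satisfying (\ref{cosine}).
This is the condition in case 3.

In case 2, (\ref{expeq}) and Lemma \ref{odd} with $s=-b$ show that $W$
intertwines $\Delta^{it}$, which means
$\sigma^\omega_t\circ\Phi=\Phi\circ\sigma^\psi_t$. In case 4 we have $a>b$,
and the vanishing of the second term gives $L_\cN=0$. Thus $\psi$ is a trace.
By Lemma \ref{isom}, applied to the indicator function of $\{0\}$, the range
of $W$ lies in $\ker L_\cM$. So $\sigma^\omega$ fixes $\Phi(\cN)$.

Conversely, in each of the cases 2, 3 and 4 the stated condition implies
(\ref{cosine}), so $W$ is an isometry by Lemma \ref{isom}. In case 3 this is
(\ref{expeq}), and $U=W$ by definition. In cases 2 and 4, $W$ intertwines
$\Delta^{it}$ and $aL_\cN=bL_\cN$. Hence
\[
 \Delta_\cM^\beta\Phi(x)\xi=e^{-bL_\cM/2}Wj(x)=We^{-aL_\cN/2}j(x)
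 =W\Delta_\cN^\alpha x\eta .
\]
This gives (\ref{normeq}) and $U=W$.
\end{proof}

With cyclicity for both algebras, the restriction $\alpha\le\beta$ disappears.
Cases 1 and 3 of the next theorem are those of Tanimoto and Connes.

\begin{theorem}\label{cyclic}
Let $\cN$ and $\cM$ act on $\cH$ with a common cyclic separating vector $\xi$,
and let $\alpha,\beta\in[0,\frac14]$. Then
$\cP^\alpha_\cN\subset\cP^\beta_\cM$ if and only if there is a central
projection $e$ of $\cN$ such that $\cN^e=\cN e\oplus\cN'e^\perp$ satisfies the
following condition.
\begin{enumerate}
\item For $\alpha=\beta=0$: $\cN^e\subset\cM$, and $e^\perp\xi$ is tracial for
$\cN e^\perp$.
\item For $0<\alpha=\beta<\frac14$: $\cN^e=\cM$, and $e^\perp\xi$ is tracial
for $\cN e^\perp$.
\item For $\alpha=\beta=\frac14$: $\cN^e=\cM$.
\item For $\alpha\ne\beta$: $\cN^e=\cM$, and $\xi$ is tracial for $\cN$.
\end{enumerate}
In cases 2, 3 and 4 the two cones are equal.
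\end{theorem}

\begin{proof}
The modular operator and the cones of $(\cN^e,\xi)$ are
\begin{equation}\label{flip}
 \Delta_{\cN^e}=\Delta_\cN e+\Delta_\cN^{-1}e^\perp,\qquad
 \cP^\beta_{\cN^e}=e\cP^\beta_\cN\oplus e^\perp\cP^{1/2-\beta}_\cN .
\end{equation}
On a summand where the vector is tracial, the cone does not depend on the
exponent. So each of the conditions gives
$\cP^\alpha_\cN=\cP^\beta_{\cN^e}$. This proves the ``if'' part and the last
assertion.

Suppose $\cP^\alpha_\cN\subset\cP^\beta_\cM$. Case 1 is the theorem of
\cite{tanimoto} stated in the introduction. In the other cases we claim that
$\cP^{1/4}_\cN\subset\cP^{1/4}_\cM$. In case 3 this is the hypothesis. In case
2, Theorem \ref{embed} with $U=1$ gives $\Delta_\cN=\Delta_\cM$ and $W=1$, so
$j(x)=j(\Phi(x))$ and the claim follows. If $\alpha<\beta$, the same theorem
gives $\Delta_\cM=\Delta_\cN=1$. If $\alpha>\beta$, taking dual cones gives
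$\cP^\beta_{\cM'}\subset\cP^\alpha_{\cN'}$, and again
$\Delta_\cM=\Delta_\cN=1$. So the claim holds in case 4 too.

The natural cones are self-dual, hence they are equal. By Connes' theorem
\cite{connes}, $\cM=\cN^e$ for some central projection $e$. In case 2,
$\Delta_\cM=\Delta_\cN$ and (\ref{flip}) give $\Delta_\cN e^\perp=e^\perp$,
so $e^\perp\xi$ is tracial.
\end{proof}

For a von Neumann subalgebra $\cN\subset\cM$ we form $\cP^\alpha_\cN$ in
$\cK=\overline{\cN\xi}$. Then $\cP^0_\cN\subset\cP^0_\cM$ always holds. The
interior cones behave differently.

\begin{corollary}\label{expectation}
Let $\cN\subset\cM$ be a unital von Neumann subalgebra and
$0<\alpha<\frac12$. Then $\cP^\alpha_\cN\subset\cP^\alpha_\cM$ if and only if
there is an $\omega$-preserving conditional expectation of $\cM$ onto $\cN$.
\end{corollary}

\begin{proof}
By Takesaki's theorem \cite{takesaki}, the expectation exists if and only if
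$\sigma^\omega$ leaves $\cN$ invariant. Equivalently,
$U\Delta_\cN^{it}=\Delta_\cM^{it}U$ for the inclusion $U:\cK\to\cH$. This
relation implies the inclusion of the cones.

Conversely, suppose that $U$ is a pointed embedding. For $\alpha\ne\frac14$
the relation follows from case 2 of Theorem \ref{embed}, applied to the
commutants on $\cK$ and $\cH$ if $\alpha>\frac14$. For $\alpha=\frac14$ we
have $U=W$. The Tomita operator of $\cM$ extends that of $\cN$, so
$\Delta_\cM[Uv]=\Delta_\cN[v]$ for $v\in\Dom(\Delta_\cN^{1/2})$. Lemma
\ref{odd} with $s=1$ completes the proof.
\end{proof}

\section{Embeddings in the case $\beta<\alpha$}

In this section $0\le\beta<\alpha\le\frac14$, so that $0\le a<b\le\frac12$.
Consider the even continuous functions
\[
 f_\pm(k)=\left(\frac{\sinh((b\pm a)k)}{\sinh(2bk)}\right)^{1/2}.
\]
They vanish at infinity, and a direct calculation gives
\begin{equation}\label{ident}
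 f_+(k)^2e^{-bk}+f_-(k)^2e^{bk}=e^{-ak},\qquad
 f_+(k)^2+f_-(k)^2=\frac{\cosh ak}{\cosh bk}.
\end{equation}
The following fact is known; see \cite{bk}.

\begin{lemma}\label{posdef}
The functions $f_\pm/f_\pm(0)$ are Fourier transforms of probability measures
$m_\pm$ on $\mathbb R$.
\end{lemma}

\begin{proof}
Put $c=b\pm a$ and $d=2b$, so that $0<c<d$. The product formula for $\sinh$
and the identity
$\log(1+k^2/\lambda^2)=2\int_0^\infty(1-\cos ku)e^{-\lambda u}u^{-1}du$ give
\[
 \log\frac{f_\pm(k)}{f_\pm(0)}
 =-\int_0^\infty(1-\cos ku)
 \sum_{n\ge1}\bigl(e^{-\pi nu/d}-e^{-\pi nu/c}\bigr)\frac{du}{u}.
\]
The sum is positive, so this is a L\'evy--Khintchine representation.
\end{proof}

\begin{proposition}\label{exotic}
Let $0\le\beta<\alpha\le\frac14$.
\begin{enumerate}
\item For a given $(\cN,\eta)$, all pointed embeddings of $\cP^\alpha_\cN$ in
cones $\cP^\beta_\cM$ come from Jordan homomorphisms if and only if $\psi$ is
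a trace.
\item For suitable states on $\cN=M_3(\mathbb C)$ and
$\cM=M_2(\mathbb C)^{\oplus6}$ there is a pointed embedding of
$\cP^\alpha_\cN$ in $\cP^\beta_\cM$, although there is no nonzero Jordan
homomorphism $\cN\to\cM$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. If $\psi$ is a trace, then $\Delta_\cN=1$ and we may apply Theorem
\ref{embed} with $\alpha$ replaced by $0$. Suppose that $\psi$ is not a trace.
Let $\cM=\cN\oplus\cN'$ on $\cK\oplus\cK$ and
$\xi=f_+(0)\eta\oplus f_-(0)\eta$. Then $L_\cM=L\oplus(-L)$ with $L=L_\cN$.
The map
\[
 \Phi(x)=\int\sigma^\psi_t(x)\,dm_+(t)\ \oplus\
 \int J\sigma^\psi_t(x^*)J\,dm_-(t)
\]
is admissible, and $Wv=f_+(L)v\oplus f_-(L)v$. The first identity in
(\ref{ident}) gives (\ref{expeq}), so $\Phi$ defines a pointed embedding. By
the second, $f_+(k)^2+f_-(k)^2<1$ for $k\ne0$. As $L\ne0$, equality in
(\ref{kad}) fails for some $x$, and $\Phi$ is not a Jordan homomorphism.

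2. Let $\psi$ have the density $\diag(\rho_1,\rho_2,\rho_3)$, and put
$k_{lm}=\log(\rho_l/\rho_m)$. Choose the ratios so large that
$c^\pm_{lm}=2f_\pm(k_{lm})\le1$ for $l<m$. Let
$\cM=\bigoplus_{l<m}(M_2(\mathbb C)\oplus M_2(\mathbb C))$, and let $\omega$
have the density $\frac14\diag(\rho_l,\rho_m)$ on both summands with index
$(l,m)$. Define
\[
 \Phi(x)=\bigoplus_{l<m}
 \begin{pmatrix}x_{ll}&c^+_{lm}x_{lm}\\ c^+_{lm}x_{ml}&x_{mm}\end{pmatrix}
 \oplus
 \begin{pmatrix}x_{ll}&c^-_{lm}x_{ml}\\ c^-_{lm}x_{lm}&x_{mm}\end{pmatrix}.
\]
This map is positive and unital. It is admissible because each diagonal entry
of $x$ appears in four summands. We have
\[
 \norm{\Delta_\cN^\alpha x\eta}^2
 =\sum_{l,m}|x_{lm}|^2\sqrt{\rho_l\rho_m}\,e^{-ak_{lm}} .
\]
The same formula in each summand of $\cM$ shows that in
$\norm{\Delta_\cM^\beta\Phi(x)\xi}^2$ the coefficient of $|x_{ll}|^2$ is
$\rho_l$, and that of $|x_{lm}|^2$, $l\ne m$, is
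\[
 \sqrt{\rho_l\rho_m}\,
 \bigl(f_+(k_{lm})^2e^{-bk_{lm}}+f_-(k_{lm})^2e^{bk_{lm}}\bigr).
\]
So (\ref{normeq}) follows from (\ref{ident}). Finally, $M_3(\mathbb C)$ has no
nonzero homomorphism or antihomomorphism into $M_2(\mathbb C)$, hence no
nonzero Jordan homomorphism into $\cM$.
\end{proof}

\section{Inclusions of cones with different vectors}

From now on no relation between $\eta$ and $\xi$ is assumed, and
$\alpha,\beta\in[0,\frac12]$. The spectrum of $L$ is symmetric, so $\Delta^a$
is unbounded exactly when $\alpha\ne\frac14$ and $\Delta$ is unbounded. We
first reduce the bounded case, and the question of equality, to Connes'
theorem.

\begin{lemma}\label{tomita}
The operator $J\Delta^a$ is the closure of the antilinear map on the span of
$\cP^\alpha_\cN$ which fixes $\cP^\alpha_\cN$ pointwise. Moreover,
\[
 \cP^{1/4}_\cN=\overline{\Delta^{a/2}\cP^\alpha_\cN},\qquad
 \cP^\alpha_\cN
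 =\overline{\Delta^{-a/2}\bigl(\cP^{1/4}_\cN\cap\Dom(\Delta^{-a/2})\bigr)} .
\]
\end{lemma}

\begin{proof}
We have $J\Delta^a\Delta^\alpha x\eta=\Delta^\alpha x^*\eta$, so the closed
operator $J\Delta^a$ fixes $\cP^\alpha_\cN$. The operator $\Delta^\alpha$ maps
$\Dom(\Delta^{1/2})$ into $\Dom(\Delta^a)$ continuously for the graph norms,
and the image contains all vectors with compact spectral support for $L$.
Hence $\Delta^\alpha\cN\eta$ is a core for $\Delta^a$. This proves the first
assertion.

If $J\Delta^av=v$, then
$\norm{\Delta^{a/2}v}^2=\ip{\Delta^av}{v}\le\norm{v}^2$. So $\Delta^{a/2}$ is
continuous on $\cP^\alpha_\cN$, and the first formula follows from
$\Delta^{a/2}\Delta^\alpha x\eta=j(x)$. The same equation gives the inclusion
``$\subset$'' in the second formula. For the reverse inclusion, let
$u\in\cP^{1/4}_\cN\cap\Dom(\Delta^{-a/2})$ and $x\in\cN_+$. Then
$\ip{\Delta^{-a/2}u}{\Delta^{1/2-\alpha}x\eta}=\ip{u}{j(x)}\ge0$, and (F1)
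applies.
\end{proof}

\begin{proposition}\label{bounded}
Let $\cK=\cH$. Then $\cP^\alpha_\cN=\cP^\beta_\cM$ if and only if
$\cP^{1/4}_\cN=\cP^{1/4}_\cM$ and $\Delta_\cN^a=\Delta_\cM^b$, and in this
case $\cM=\cN e\oplus\cN'e^\perp$ for a central projection $e$ of $\cN$. If
one of $\Delta_\cN^a$ and $\Delta_\cM^b$ is bounded, then
$\cP^\alpha_\cN\subset\cP^\beta_\cM$ implies $\cP^\alpha_\cN=\cP^\beta_\cM$.
\end{proposition}

\begin{proof}
The ``if'' part follows from the second formula of Lemma \ref{tomita}. Suppose
$\cP^\alpha_\cN\subset\cP^\beta_\cM$. By the same lemma,
$J_\cN\Delta_\cN^a\subset J_\cM\Delta_\cM^b$. These closed densely defined
operators coincide if the cones are equal, and also if one of the operators is
bounded. In either case $\Delta_\cN^a=\Delta_\cM^b$ by uniqueness of the polar
decomposition. The first formula of Lemma \ref{tomita} then gives
$\cP^{1/4}_\cN\subset\cP^{1/4}_\cM$, which is an equality by self-duality.
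Hence $\cP^\alpha_\cN=\cP^\beta_\cM$ by the ``if'' part, and Connes' theorem
gives $e$.
\end{proof}

In the unbounded case a cone contains complex lines asymptotically.

\begin{lemma}\label{lines}
If $\Delta_\cM^b$ is unbounded, there are unit vectors $w_n\in\cH$ such that
$w_n\to0$ weakly and $\dist(\lambda w_n,\cP^\beta_\cM)\to0$ for every
$\lambda\in\mathbb C$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_\cM$. We show that for $v\in\Dom(\Delta^{1/2})$,
\begin{equation}\label{dist}
 \dist(\Delta^\beta v,\cP^\beta_\cM)
 \le\norm{\Delta^{1/2-\beta}v}+2\sqrt{\norm{v}\,\norm{\Delta^{1/2}v}} .
\end{equation}
By continuity in the graph norm we may assume $v=x\xi$ with $x\in\cM$. Let
$x=u|x|$ be the polar decomposition. For $t>0$ the element
\[
 y=(t^{1/2}+t^{-1/2}u)\,|x|\,(t^{1/2}+t^{-1/2}u)^*
 =x+x^*+t|x|+t^{-1}|x^*|
\]
is positive. For self-adjoint $h\in\cM$ we have
$\norm{\Delta^{1/2}h\xi}=\norm{h\xi}$, and so
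$\norm{\Delta^\beta h\xi}\le\norm{h\xi}$ by H\"older's inequality. Therefore
\begin{align*}
 \norm{\Delta^\beta y\xi-\Delta^\beta x\xi}
 &\le\norm{\Delta^\beta x^*\xi}+t\norm{\,|x|\xi}+t^{-1}\norm{\,|x^*|\xi}\\
 &=\norm{\Delta^{1/2-\beta}v}+t\norm{v}+t^{-1}\norm{\Delta^{1/2}v}.
\end{align*}
Minimizing over $t$ gives (\ref{dist}).

Choose $k_n$ in the spectrum of $L_\cM$ with $bk_n\to-\infty$, and unit
vectors $w_n$ with spectral support in $[k_n-1,k_n+1]$. They converge weakly
to $0$. With $v=\lambda\Delta^{-\beta}w_n$, the inequality (\ref{dist}) gives
\[
 \dist(\lambda w_n,\cP^\beta_\cM)
 \le|\lambda|\bigl(e^{bk_n+1/2}+2e^{bk_n/2+1/4}\bigr)\longrightarrow0 .\qedhere
\]
\end{proof}

For $w\in\cH$ and $d\in\cK$ let $\theta_{w,d}$ be the operator
$v\mapsto\ip{v}{d}w$. Let $\cF$ be the convex cone of finite sums
\[
 \sum_l\theta_{q_l,p_l},\qquad q_l\in\cP^\beta_\cM,\quad
 p_l\in\cP^{1/2-\alpha}_\cN ,
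\]
and let $X$ be the closure of $\{T\in\cF:\norm{T}\le1\}$ in the weak operator
topology. By (F1), and since $\cP^\beta_\cM$ is weakly closed, every $T\in X$
maps $\cP^\alpha_\cN$ into $\cP^\beta_\cM$. If $\cK$ and $\cH$ are separable,
then $X$ is convex, compact and metrizable.

\begin{lemma}\label{generic}
If $\cK$ and $\cH$ are separable and $\Delta_\cM^b$ is unbounded, then the
isometries in $X$ form a dense $G_\delta$ subset of $X$.
\end{lemma}

\begin{proof}
For $v\in\cK$ and $\delta>0$ the set
\[
 G(v,\delta)=\{T\in X:\norm{Tv}^2>\norm{v}^2-\delta\}
\]
is open, because the norm is weakly lower semicontinuous. The set of
isometries in $X$ is the intersection of the $G(v,1/m)$, where
$m\in\mathbb N$ and $v$ runs through a countable dense set. By Baire's theorem
it suffices to show that every contraction $T\in\cF$ lies in the closure of
$G(v,\delta)$.

Put $D=(1-T^*T)^{1/2}$. If $Dv=0$, then $T\in G(v,\delta)$. Otherwise let
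$d=D^2v/\norm{Dv}$, so that
\[
 \theta_{d,d}\le D^2,\qquad \ip{v}{d}=\norm{Dv}.
\]
Take $w_n$ as in Lemma \ref{lines} and put $T_n=T+\theta_{w_n,d}$. Then
$T_n\to T$ weakly. Since $T$ has finite rank, $\norm{T^*w_n}\to0$, and hence
$T_n^*T_n\to T^*T+\theta_{d,d}\le1$ in norm. It follows that
\[
 \limsup_n\norm{T_n}\le1,\qquad
 \norm{T_nv}^2\to\norm{Tv}^2+\norm{Dv}^2=\norm{v}^2 .
\]

Given $\varepsilon>0$, there is by (F1) a finite sum $d'=\sum_l\lambda_lp_l$
with $\lambda_l\in\mathbb C$, $p_l\in\cP^{1/2-\alpha}_\cN$ and
$\norm{d-d'}<\varepsilon$. Now
$\theta_{w_n,d'}=\sum_l\theta_{\bar\lambda_lw_n,p_l}$, and its norm distance
to $\cF$ tends to $0$ by Lemma \ref{lines}. As $\varepsilon$ is arbitrary,
there are $T_n'\in\cF$ with $\norm{T_n'-T_n}\to0$. The contractions
$T_n''=T_n'/\max(1,\norm{T_n'})$ belong to $\cF$ and satisfy
$\norm{T_n''-T_n}\to0$. So they converge weakly to $T$, and they lie in
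$G(v,\delta)$ for large $n$.
\end{proof}

\begin{theorem}\label{flexible}
Let $\cK$ and $\cH$ be separable and $\alpha,\beta\in[0,\frac12]$. The
following are equivalent.
\begin{enumerate}
\item There is a unitary $U:\cK\to\cH$ with
$U\cP^\alpha_\cN\subsetneq\cP^\beta_\cM$.
\item For every $\varepsilon>0$ there is such a unitary with
$\norm{U\eta-\xi}<\varepsilon$.
\item Both $\alpha$ and $\beta$ differ from $\frac14$, and both $\Delta_\cN$
and $\Delta_\cM$ are unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 2 implies 1, and 1 implies 3 by Proposition \ref{bounded} applied to
$U\cN U^*$. Assume 3. The map $T\mapsto T^*$ is a homeomorphism of $X$ onto
the set defined in the same way with $\cP^\beta_\cM$ and
$\cP^{1/2-\alpha}_\cN$ interchanged. Lemma \ref{generic} applies to both sets.
Hence the unitaries in $X$ form a dense $G_\delta$ subset.

By Proposition \ref{bounded}, a unitary $U\in X$ with
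$U\cP^\alpha_\cN=\cP^\beta_\cM$ lies in the closed set
\[
 Y=\{T\in X:T\Delta_\cN^{iat}=\Delta_\cM^{ibt}T\text{ for all }t\}.
\]
If $Y=X$, then by linearity and (F1) every rank one operator satisfies this
relation. Every $\Delta_\cM^{ibt}$ is then a scalar, contrary to 3. So there
is $T_0\in X\setminus Y$. Any $T\in Y$ is the limit, as $s\downarrow0$, of
$(1-s)T+sT_0\in X\setminus Y$. Thus $Y$ is nowhere dense, and the unitaries
giving proper inclusions are dense in $X$.

Finally $\theta_{\xi,\eta}\in X$, so the open set
$\{T\in X:\operatorname{Re}\ip{T\eta}{\xi}>1-\varepsilon^2/2\}$ contains such
a unitary $U$. It satisfies $\norm{U\eta-\xi}<\varepsilon$.
\end{proof}

The modular operator is automatically unbounded if the algebra is not finite.
Indeed, there are then partial isometries $u_n$ with $u_n^*u_n\to0$ strongly
and with $u_nu_n^*$ equal to a fixed nonzero projection. It can be unbounded
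for finite algebras too, for example for
$\cM=\bigoplus_{n\ge1}M_2(\mathbb C)$ with density proportional to
$\bigoplus_n\diag(2^{-n},4^{-n})$.

Take this $\cM$ and $\alpha=\beta=0$, and let $\cN$ be any type $\mathrm{III}$
factor with separable predual. By Theorem \ref{flexible}, the two algebras can
be represented on one Hilbert space, with cyclic separating vectors $\eta$ and
$\xi$ as close as we wish, in such a way that
$\overline{\cN_+\eta}\subset\overline{\cM_+\xi}$. Yet there is no nonzero
Jordan homomorphism $\cN\to\cM$, since $\cN$ has no nonzero finite dimensional
representation or antirepresentation. So the theorem of \cite{tanimoto} does
not survive an arbitrarily small separation of the vectors. Nor does it
survive if we keep a common vector and relax the inclusion slightly.

\begin{corollary}
Assume the conditions of Theorem \ref{flexible} and let $\varepsilon>0$. Then
there is a unitary $V:\cK\to\cH$ with $V\eta=\xi$ and
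$\dist(Vv,\cP^\beta_\cM)\le\varepsilon\norm{v}$ for all $v\in\cP^\alpha_\cN$.
\end{corollary}

\begin{proof}
Take $U$ as in condition 2. The number $\ip{U\eta}{\xi}$ is real by (F1). So
there is a unitary rotation $R$ with $RU\eta=\xi$ and
$\norm{R-1}=\norm{U\eta-\xi}<\varepsilon$. Put $V=RU$.
\end{proof}

\end{document}
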